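\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{A Direct Proof of Metastability for Intermittent Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bahsoun and Vaienti considered an interval map with a neutral fixed point and
two invariant subintervals, together with perturbations which open a small hole
in each subinterval. They showed that the perturbed invariant density tends in
$L^1$ to a mixture of the two unperturbed ones, with weights fixed by the
measures of the holes. We give a short, self-contained proof of their theorem.
It works on the original map, and uses neither estimates for an induced map nor
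the corresponding theorem for expanding maps. It also gives locally uniform
convergence.
\end{abstract}
\maketitle

\section{Introduction}

When a small perturbation connects two invariant regions of a dynamical system,
orbits stay in one region for a long time and then pass to the other through a
small set, a \textit{hole}. Such systems are called metastable. A basic
question is how the invariant measure divides its mass between the two regions
as the holes close.

For piecewise expanding interval maps, Gonz\'alez-Tokman, Hunt and Wright
\cite{GHW} showed that the limiting masses are inversely proportional to the
unperturbed measures of the holes. Exchange rates and diffusion coefficients are
studied in \cite{KL,DW}, random perturbations in \cite{BV2,MV}, and almost
invariant intervals which shrink to a point in \cite{BK}.

Bahsoun and Vaienti \cite{BV} obtained the same conclusion for a family of
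\textit{intermittent} maps. Their proof passes to a first return map and applies
to it a version of \cite{GHW} for countably many branches. It then writes the
densities as series over return times and compares the series term by term,
using estimates for long orbits near the neutral point. We know of no other
proof.

In this paper we estimate the densities of the intermittent maps directly,
through three one-step inequalities for the transfer operator. They control
the derivative, the jumps and the size of a density. The main point is to count
the jumps with a weight which is small at the places where jumps are created.
A single telescoping sum then gives both compactness and control of the density
on the holes. In \cite{GHW} these come from a uniform Lasota--Yorke inequality
and a separate analysis of the discontinuities. The only compactness tool we
need is Helly's selection theorem. Existence and uniqueness of the invariant
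densities come out of the same argument.

Several ingredients are borrowed. The plan of taking a limit point and finding
its weights from the balance of mass through the holes is that of \cite{GHW}.
So is the observation that the jumps lie on the orbits of the turning points and
are small near the holes, which builds on \cite{Ba}. The cone in
Lemma~\ref{cone} is a discontinuous version of those of Liverani, Saussol and
Vaienti \cite{LSV} and of Baladi and Todd \cite{BT}. Bounds of order
$x^{-\alpha}$ go back to Thaler \cite{Th}, and the use of averages and Helly's
theorem to Lasota and Yorke \cite{LY}. Our weight plays the part of a Lyapunov
function for a Markov chain; a variation depending on the perturbation is also
used, for expanding maps, in \cite{BK}.

Section 2 describes the maps, their holes and the limiting density of
\cite{BV}. Section 3 states the theorem and outlines the argument. The proof is
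in Section 4, except for the uniqueness of the perturbed density, which is
deduced in the Appendix.

\medskip
\noindent{\bf Notation.} A density is a probability density with respect to
Lebesgue measure. We write $|J|$ for the length of an interval $J$, $\Var_J$ for
the variation over $J$, and $a\sim b$ if $a/b\to1$. The parameter $\eps$ is
always small, and in particular at most $1/4$. Constants $C$, $C_\delta$ do not
depend on $\eps$ and may change from line to line. We put
$X=(0,\frac12)\cup(\frac12,1)$ and
\[
A_\delta=[\delta,\tfrac12-\delta]\cup[\tfrac12+\delta,1-\delta],
\qquad 0<\delta<\tfrac14 .
\]

\section{The intermittent family}

\subsection{The maps}
Fix $\alpha\in(0,1)$, and let $I_l=[0,\frac12]$ and $I_r=[\frac12,1]$. For
$\eps\ge0$, let $T_\eps:[0,1]\to[0,1]$ be the continuous map
\[
T_\eps(x)=
\begin{cases}
x+4^\alpha(1+4\eps)x^{1+\alpha}, & 0\le x<\frac14,\\
-4(1+2\eps)x+\frac32+3\eps, & \frac14\le x<\frac38,\\
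4x-\frac32, & \frac38\le x<\frac12,\\
T_{4,\eps}(x), & \frac12\le x\le1.
\end{cases}
\]
As in \cite{BV}, the map $T_{4,\eps}$ is a $C^2$-small perturbation of an
expanding map with finitely many full branches, and has one spike of height
$\eps$. Precisely, we assume the following.

\medskip
\noindent{\bf (R1)} There are points $\frac12=q_{0,\eps}<\dots<q_{d,\eps}=1$
such that on each $[q_{i-1,\eps},q_{i,\eps}]$ the map $T_{4,\eps}$ is $C^2$ with
$|T_{4,\eps}'|\ge\sigma>1$. Here $d$ and $\sigma$ do not depend on $\eps$. As
$\eps\to0$, we have $q_{i,\eps}\to q_{i,0}$, and the branches, extended to fixed
neighbourhoods, converge in $C^2$ to those of $T_{4,0}$.

\noindent{\bf (R2)} Every branch of $T_{4,0}$ maps onto $I_r$.

\noindent{\bf (R3)} One of the interior points $q_{i,\eps}$, called $s$, does
not depend on $\eps$, and $T_\eps(s)=\frac12-\eps$. At all the other points
$q_{i,\eps}$ we have $T_\eps\ge\frac12$.

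\medskip
\noindent The standing assumption in \cite{BV} is $\sigma>2$, but any $\sigma>1$
will do here. We take $\sigma\le4$, so that $|T_\eps'|\ge\sigma$ on
$[\frac14,1]$. Note that $|T_\eps'|\ge1$ everywhere, that $T_\eps\to T_0$
uniformly, and that $T_0$ preserves $I_l$ and $I_r$. The \textit{break points}
of $T_\eps$ are $0$, $\frac14$, $\frac38$ and the $q_{i,\eps}$.

\subsection{The holes}
The two holes are
\[
H_{l,\eps}=I_l\cap T_\eps^{-1}I_r,\qquad H_{r,\eps}=I_r\cap T_\eps^{-1}I_l .
\]
Recall that $T_\eps(\frac14)=\frac12+\eps$ and $T_\eps(s)=\frac12-\eps$. Up to
finite sets, the holes are therefore intervals around $\frac14$ and $s$. By the
mean value theorem, $|H_{l,\eps}|\sim\kappa_l\eps$ and
$|H_{r,\eps}|\sim\kappa_r\eps$ as $\eps\to0$, where
\[
\kappa_l=\frac1{2+\alpha}+\frac14,\qquad
\kappa_r=\frac1{|T_0'(s-)|}+\frac1{|T_0'(s+)|}.
\]
If $\mu_\eps$ is an absolutely continuous $T_\eps$-invariant probability
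measure, then $\mu_\eps(T_\eps^{-1}I_l)=\mu_\eps(I_l)$, which says that
\begin{equation}\label{balance}
\mu_\eps(H_{l,\eps})=\mu_\eps(H_{r,\eps}).
\end{equation}

\subsection{The induced system and the density $h_p$}
In \cite{BV} the limit is defined through an induced map. We recall the
definition only in order to state the theorem in its original form. The
existence of the objects involved is part of what we prove.

Let $\hat T_\eps$ be the first return map of $T_\eps$ to $\Delta=[\frac14,1]$.
For $*\in\{l,r\}$ let $\Delta_*=\Delta\cap I_*$, and put
\[
\hat H_{l,\eps}=\Delta_l\cap\hat T_\eps^{-1}\Delta_r,\qquad
\hat H_{r,\eps}=\Delta_r\cap\hat T_\eps^{-1}\Delta_l .
\]
Let $\hat\mu_*=\hat h_*\,dx$ be the absolutely continuous invariant probability
measure of $\hat T_0$ on $\Delta_*$, and define $\hat\lambda_p$ by
\begin{equation}\label{lhr}
\frac{\hat\lambda_p}{1-\hat\lambda_p}
=\lim_{\eps\to0}\frac{\hat\mu_r(\hat H_{r,\eps})}{\hat\mu_l(\hat H_{l,\eps})}.
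\end{equation}
Then $h_p$ is the pull-back of
$\hat h_p=\hat\lambda_p\hat h_l+(1-\hat\lambda_p)\hat h_r$. In other words, it
is the $T_0$-invariant density whose restriction to $\Delta$ is proportional to
$\hat h_p$.

\section{Main result and outline of the proof}

\begin{theorem}[Bahsoun--Vaienti]\label{main}
The map $T_0$ has exactly two ergodic absolutely continuous invariant
probability measures, $\mu_l=h_l\,dx$ on $I_l$ and $\mu_r=h_r\,dx$ on $I_r$. For
small $\eps>0$, the map $T_\eps$ has a unique invariant density $h_\eps$. The
limit \eqref{lhr} exists in $(0,\infty)$, and
$h_p=\lambda_ph_l+(1-\lambda_p)h_r$ with $0<\lambda_p<1$. Moreover:
\begin{enumerate}
\item $\displaystyle\lim_{\eps\to0}\|h_\eps-h_p\|_1=0$;
\item $\displaystyle\lim_{\eps\to0}\frac{\mu_r(H_{r,\eps})}{\mu_l(H_{l,\eps})}
=\frac{\lambda_p}{1-\lambda_p}$.
\end{enumerate}
\end{theorem}

We show in addition that suitable versions of $h_\eps$ converge uniformly on
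compact subsets of $X$. This is what allows us to use \eqref{balance}, since
convergence in $L^1$ is too weak to compare masses of order $\eps$. The argument
runs as follows.
\begin{enumerate}
\item We iterate a step function with the transfer operator and average. Between
jumps, the logarithmic derivative is bounded away from $x=0$ (Lemma~\ref{cone}).
\item New jumps are created only near $\frac12$ and $1$. They stay there for a
long time and shrink at each step, so their total size on $A_\delta$ is small
compared with the size of the density (Lemma~\ref{jumps}).
\item The values on a fixed $A_{\delta_0}$ control the density everywhere, up to
a factor $x^{-\alpha}$ (Lemma~\ref{max}).
\item These estimates combine into uniform bounds for all invariant densities
(Proposition~\ref{bounds}). We then take a limit point and read off its weights
from \eqref{balance}.
\end{enumerate}

\section{Proof of Theorem \ref{main}}

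Write $T=T_\eps$, and let
\[
Pg(x)=\sum_{Ty=x}\frac{g(y)}{|T'(y)|}
\]
be its transfer operator. It is positive and preserves integrals, so it does not
increase $L^1$ distances. If $Pg=g$, then $Pg^\pm\ge g^\pm$ with equal
integrals, so that $Pg^\pm=g^\pm$. Consequently:
\begin{equation}\label{disjoint}
\parbox{0.82\textwidth}{if $g\ne\tilde g$ are invariant densities, then
$(g-\tilde g)^+$ and $(g-\tilde g)^-$, normalized, are invariant densities
whose product is zero.}
\end{equation}

Put $\rho(x)=\min\{x,\frac14\}$. For $K>0$, let $\mathcal K$ be the convex cone
of bounded functions $g\ge0$ on $(0,1)$ which, off a finite set, are $C^1$ and
satisfy $\rho|g'|\le Kg$. It contains all non-negative step functions. Its
elements have one-sided limits on $(0,1]$, and we take them right-continuous.
Finitely many exceptional points in a pointwise inequality can then be ignored.

\begin{lemma}\label{cone}
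There is $K$, independent of $\eps$, such that $P\mathcal K\subset\mathcal K$.
\end{lemma}

\begin{proof}
Let $g\in\mathcal K$. The derivative of a term $g(y)/|T'(y)|$ of $Pg$ with
respect to $x=Ty$ is at most, in modulus, that term multiplied by
\[
\frac1{|T'(y)|}\left(\frac K{\rho(y)}+\left|\frac{T''(y)}{T'(y)}\right|\right).
\]
So it is enough to have
\[
\left|\frac{T''(y)}{T'(y)}\right|\le
K\left(\frac{|T'(y)|}{\rho(Ty)}-\frac1{\rho(y)}\right).
\]
For $y>\frac14$, the left side is uniformly bounded and the right side is at
least $4K(\sigma-1)$, so any large $K$ works. For $y<\frac14$ write
\begin{equation}\label{t}
t=4^\alpha(1+4\eps)y^\alpha,\qquad Ty=y(1+t),\qquad T'(y)=1+(1+\alpha)t .
\end{equation}
Then
\[
\frac{T''(y)}{T'(y)}=\frac{\alpha(1+\alpha)t}{y(1+(1+\alpha)t)}
\le\frac{2\alpha t}{y(1+t)}=2\left(\frac{T'(y)}{Ty}-\frac1y\right).
\]
Since $\rho(y)=y$ and $\rho(Ty)\le Ty$, any $K\ge2$ works here.
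\end{proof}

Fix such a $K$. Given a density $f$ which is a step function, put
\[
F_n=\frac1n\sum_{k=0}^{n-1}P^kf\in\mathcal K,\qquad
M_n=\sup_{0<x<1}x^\alpha F_n(x)<\infty .
\]

\begin{lemma}\label{jumps}
For each $\delta\in(0,\frac14)$ there is a bounded function $\omega_\delta\ge0$,
independent of $f$, with
$\lim_{\eps\to0}\omega_\delta(\eps)=\omega_\delta(0)=0$, such that for every
closed interval $J\subset A_\delta$,
\[
\Var_JF_n\le\frac K\delta\int_JF_n\,dx+\omega_\delta(\eps)M_n
+\frac{C_\delta}n\Var_{(0,1)}f .
\]
\end{lemma}

\begin{proof}
Let $U=(\frac12-\delta,\frac12+\delta)\cup(1-\delta,1]$. Fix
$\theta\in(0,1)$, depending on $\delta$ but not on $\eps$, such that
$|T'|\ge1/\theta$ on $[\delta,1]$. With $\theta^\infty=0$, define the weight
\[
w(z)=\theta^{N(z)},\qquad N(z)=\inf\{k\ge0:T^kz\notin U\}.
\]
Then $0\le w\le1$, $w=1$ off $U$, and $w=\theta\,w\circ T$ on $U$. Looking
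separately at $U$, $A_\delta$ and $[0,\delta)$, we find that, off the break
points,
\begin{equation}\label{drift}
\frac{w(Tz)}{|T'(z)|}\le w(z)-(1-\theta)\mathbf 1_{A_\delta}(z).
\end{equation}
The right side is non-negative for every $z$.

For $g\in\mathcal K$ let $[g](z)=|g(z+)-g(z-)|$ and
$S(g)=\sum_{0<z<1}w(z)[g](z)$. The jumps of $Pg$ have two sources. A point $z$
which is not a break point contributes $[g](z)/|T'(z)|$ at $Tz$. A break point
$c$ contributes at most $g(c-)+g(c+)$ at $Tc$, where $g(1+)=0$. The break points
$0$ and $\frac38$ are sent to $0$, so they contribute nothing in $(0,1)$. Let
$\mathcal C\subset[\frac14,1]$ be the set of the other $d+2$ break points. By
\eqref{drift},
\[
S(Pg)\le S(g)-(1-\theta)\sum_{z\in A_\delta}[g](z)
+\sum_{c\in\mathcal C}w(Tc)\bigl(g(c-)+g(c+)\bigr).
\]
Apply this to $g=P^kf$ and average over $0\le k<n$. The terms $S(P^kf)\ge0$
telescope, and $F_n(c\pm)\le4M_n$ for $c\in\mathcal C$. Hence
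\[
(1-\theta)\sum_{z\in A_\delta}[F_n](z)\le
\frac1n\Var_{(0,1)}f+8M_n\sum_{c\in\mathcal C}w(Tc).
\]
Adding the bound $\int_J|F_n'|\le\frac K\delta\int_JF_n$ from Lemma~\ref{cone},
we obtain the stated inequality with
$\omega_\delta(\eps)=\frac8{1-\theta}\sum_{c\in\mathcal C}w(Tc)$.

For $\eps=0$, all forward images of the points of $\mathcal C$ lie in
$\{\frac12,1\}$, by (R2). Thus $\omega_\delta(0)=0$. Since $T_\eps\to T_0$
uniformly, $T_0$ is continuous and the break points converge, we have
$N(T_\eps c)\to\infty$ for $c\in\mathcal C$. Thus $\omega_\delta(\eps)\to0$.
\end{proof}

\begin{lemma}\label{max}
There are $\delta_0$ and $C$, independent of $f$, such that for all small
$\eps\ge0$,
\[
M_n\le C\Bigl(\sup_{A_{\delta_0}}F_n+\frac1n\|f\|_\infty\Bigr).
\]
\end{lemma}

\begin{proof}
For $e\in\{0,\frac12,1\}$ let $U_e$ be the open $\delta_0$-neighbourhood of $e$
in $[0,1]$. The map $T$ is uniformly Lipschitz, fixes $0$ and $\frac12$, is
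increasing across $\frac12$, and sends $I_r$ into $[\frac14,1]$. So we can fix
$\delta_0$ such that, for all small $\eps$, the map $T$ is injective on each
$U_e$, and $T(U_e)$ misses the other two neighbourhoods, except that $T(U_1)$
may meet $U_{1/2}$.

Write $F=F_n$ and $\beta=(d+3)(\sup_{A_{\delta_0}}F+\|f\|_\infty/n)>0$. Since
$F\le PF+f/n$ and $T$ has $d+3$ branches,
\[
F(x)\le\beta+\sum_{Ty=x,\ y\notin A_{\delta_0}}\frac{F(y)}{|T'(y)|}.
\]
The finite numbers $m_e=\sup_{U_e}F$ therefore satisfy
$m_1\le\beta+m_1/\sigma$ and $m_{1/2}\le\beta+m_1+m_{1/2}/\sigma$. Hence
$m_1,m_{1/2}\le C\beta$.

For $x\in U_0$, the sum has the single term $y\in U_0$ with $Ty=x$. In the
notation \eqref{t} we have $y^\alpha\le t\le2$ and
$(1+t)^\alpha\le1+\alpha t$, so
\[
x^{-\alpha}-\frac{y^{-\alpha}}{T'(y)}\ge
y^{-\alpha}\left(\frac1{1+\alpha t}-\frac1{1+(1+\alpha)t}\right)
=\frac{y^{-\alpha}t}{(1+\alpha t)(1+(1+\alpha)t)}\ge\frac1{15}.
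\]
Thus $D(x)=F(x)-15\beta x^{-\alpha}$ satisfies $D(x)\le D(y)/T'(y)$. The
successive preimages of $x$ in $U_0$ tend to $0$, and $D<0$ near $0$ because
$F$ is bounded. It follows that $D<0$ on $U_0\setminus\{0\}$. Altogether,
$M_n\le C\beta$.
\end{proof}

We use compactness in the following form. Suppose that densities
$g_j\le Mx^{-\alpha}$ have uniformly bounded variation on each compact interval
of $X$. By Helly's theorem and a diagonal argument, a subsequence converges at
every point of $X$. It converges in $L^1$ by dominated convergence, since
$\alpha<1$. Upper bounds on the variation pass to the limit. We call this
\textit{Helly selection}.

\begin{proposition}\label{bounds}
There is $M$ such that the following holds for all small $\eps\ge0$. For every
step density $f$, a subsequence of $F_n$ converges in $L^1$ to an invariant
density. Every invariant density of $T_\eps$ has a version $h$ on $X$ with
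\begin{equation}\label{apriori}
h(x)\le Mx^{-\alpha},\qquad
\Var_Jh\le\frac K\delta\int_Jh\,dx+M\omega_\delta(\eps)
\end{equation}
for all $x\in X$, all $\delta\in(0,\frac14)$ and all closed intervals
$J\subset A_\delta$.
\end{proposition}

\begin{proof}
On each component $J$ of $A_{\delta_0}$ we have
$\sup_JF_n\le|J|^{-1}+\Var_JF_n$. Lemmas~\ref{jumps} and~\ref{max} therefore
give
\[
M_n\le C_1\bigl(1+\omega_{\delta_0}(\eps)M_n\bigr)+O(1/n),
\]
where $C_1$ depends on neither $f$ nor $\eps$. Take $\eps$ so small that
$C_1\omega_{\delta_0}(\eps)\le\frac12$. Then $M_n\le M:=3C_1$ for all large $n$.
By Lemma~\ref{jumps} and Helly selection, a subsequence of $F_n$ converges to a
density satisfying \eqref{apriori}. This density is invariant, because
$\|PF_n-F_n\|_1\le2/n$.

Now let $h$ be any invariant density. Then $\|F_n-h\|_1\le\|f-h\|_1$, and step
densities $f$ approximate $h$ arbitrarily well. So $h$ is an $L^1$ limit of
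densities satisfying \eqref{apriori}. By Helly selection, it has a version which
satisfies \eqref{apriori}.
\end{proof}

From now on we use these versions.

\begin{proof}[Proof of Theorem \ref{main}]
\textit{The unperturbed map.} Let $h$ be an invariant density of $T_0$. Since
$\omega_\delta(0)=0$, we have $|h(y)-h(x)|\le\frac K\delta\int_x^yh$ whenever
$[x,y]\subset A_\delta$. Thus $h$ is continuous on $X$. By Gronwall's
inequality, on each component of $X$ it is either identically zero or everywhere
positive.

Taking $f=2\cdot\mathbf 1_{I_*}$ in Proposition~\ref{bounds} gives an invariant
density $h_*$ supported on $I_*$. It is the only one, by \eqref{disjoint} and
positivity, and hence it is ergodic. The restrictions of an invariant density to
$I_l$ and $I_r$ are invariant, so every invariant density of $T_0$ has the form
$\lambda h_l+(1-\lambda)h_r$ with $0\le\lambda\le1$.

\smallskip
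\textit{Limit points.} For each small $\eps>0$ let $h_\eps$ be any invariant
density of $T_\eps$, and let $\mu_\eps=h_\eps\,dx$. By \eqref{apriori} and Helly
selection, every sequence $\eps\to0$ has a subsequence along which $h_\eps$
converges, pointwise on $X$ and in $L^1$, to a density $h$. By \eqref{apriori},
\[
\Var_Jh_\eps\le C_\delta|J|+o(1),\qquad \Var_Jh\le C_\delta|J|,
\]
for closed intervals $J\subset A_\delta$. Covering $A_\delta$ by finitely many
short intervals, we see that the convergence is uniform on $A_\delta$. For
continuous $\varphi$ we may pass to the limit in
$\int\varphi\circ T_\eps\,d\mu_\eps=\int\varphi\,d\mu_\eps$. So $h$ is
$T_0$-invariant, and $h=\lambda h_l+(1-\lambda)h_r$ for some $\lambda$.

\smallskip
\textit{The weights.} The holes shrink to the points $\frac14$ and $s$ of $X$.
Divide \eqref{balance} by $\eps$ and use the uniform convergence to get
$\lambda\,\kappa_lh_l(\frac14)=(1-\lambda)\,\kappa_rh_r(s)$. As $h_l$ and $h_r$
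are continuous and positive at these points,
\begin{equation}\label{ratio}
\frac\lambda{1-\lambda}=\frac{\kappa_r\,h_r(s)}{\kappa_l\,h_l(\frac14)}
=\lim_{\eps\to0}\frac{\mu_r(H_{r,\eps})}{\mu_l(H_{l,\eps})}\in(0,\infty).
\end{equation}
In particular $\lambda$ does not depend on the subsequence. Hence
$h_\eps\to h$ as $\eps\to0$, in $L^1$ and uniformly on compact subsets of $X$.
This proves (1) and (2) with $h$ and $\lambda$ in place of $h_p$ and
$\lambda_p$.

\smallskip
\textit{The limit is $h_p$.} The restriction of an invariant probability measure
to a set of positive measure is invariant under the first return map, and is
ergodic if the original measure is \cite[\S1.5]{Aa}. Since $\mu_*$ is ergodic
and equivalent to Lebesgue measure on $I_*$, it follows that
$\hat\mu_*$ is unique and equals $\mu_*|_\Delta/\mu_*(\Delta)$. It also follows,
as in \eqref{balance}, that
$\mu_\eps(\hat H_{l,\eps})=\mu_\eps(\hat H_{r,\eps})$.

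Now $\hat H_{r,\eps}=H_{r,\eps}$. Also
$\hat H_{l,\eps}\subset[\frac14,\frac7{16}]\cup\{\frac12\}$, because $T_\eps$
maps $(\frac7{16},\frac12)$ into $(\frac14,\frac12)$. Up to finite sets, both
induced holes therefore lie in a fixed compact subset of $X$, on which
$h_\eps/h\to1$ uniformly. Hence
$\lambda\mu_l(\hat H_{l,\eps})\sim(1-\lambda)\mu_r(\hat H_{r,\eps})$. As
$\mu_r(\Delta)=1$, the limit \eqref{lhr} exists and
\[
\frac{\hat\lambda_p}{1-\hat\lambda_p}=\frac{\lambda\,\mu_l(\Delta)}{1-\lambda}.
\]
So $h|_\Delta=\lambda\mu_l(\Delta)\hat h_l+(1-\lambda)\hat h_r$ is proportional
to $\hat h_p$. No other convex combination of $h_l$ and $h_r$ has this property.
Thus $h=h_p$ and $\lambda=\lambda_p$. The uniqueness of $h_\eps$ is proved
below.
\end{proof}

\section{Appendix}

The proof above applies to an arbitrary choice of invariant densities $h_\eps$.
This forces the choice to be unique.

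\begin{lemma}
For all small $\eps>0$, the map $T_\eps$ has only one invariant density.
\end{lemma}

\begin{proof}
Otherwise, by \eqref{disjoint}, there are $\eps_j\to0$ and invariant densities
$g_j$, $\tilde g_j$ of $T_{\eps_j}$ with $\|g_j-\tilde g_j\|_1=2$. But both
sequences converge to $h_p$ in $L^1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aa} J. Aaronson, \emph{An Introduction to Infinite Ergodic Theory},
Math. Surveys Monogr. 50, Amer. Math. Soc., 1997.

\bibitem{BV} W. Bahsoun and S. Vaienti, \emph{Metastability of certain
intermittent maps}, Nonlinearity 25 (2012), 107--124; arXiv:1105.0538.

\bibitem{BV2} W. Bahsoun and S. Vaienti, \emph{Escape rates formulae and
metastability for randomly perturbed maps}, Nonlinearity 26 (2013), 1415--1438.

\bibitem{Ba} V. Baladi, \emph{On the susceptibility function of piecewise
expanding interval maps}, Comm. Math. Phys. 275 (2007), 839--859.

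\bibitem{BT} V. Baladi and M. Todd, \emph{Linear response for intermittent
maps}, Comm. Math. Phys. 347 (2016), 857--874.

\bibitem{BK} P. B\'alint and \'A. Kom\'alovics, \emph{ACIM instability of
piecewise expanding maps through the lens of metastability}, arXiv:2609.11704.

\bibitem{DW} D. Dolgopyat and P. Wright, \emph{The diffusion coefficient for
piecewise expanding maps of the interval with metastable states}, Stoch. Dyn. 12
(2012); arXiv:1011.5330.

\bibitem{GHW} C. Gonz\'alez-Tokman, B. R. Hunt and P. Wright,
\emph{Approximating invariant densities of metastable systems}, Ergodic Theory
Dynam. Systems 31 (2011), 1345--1361.

\bibitem{KL} G. Keller and C. Liverani, \emph{Rare events, escape rates and
quasistationarity: some exact formulae}, J. Stat. Phys. 135 (2009), 519--534.

\bibitem{LY} A. Lasota and J. A. Yorke, \emph{On the existence of invariant
measures for piecewise monotonic transformations}, Trans. Amer. Math. Soc. 186
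(1973), 481--488.

\bibitem{LSV} C. Liverani, B. Saussol and S. Vaienti, \emph{A probabilistic
approach to intermittency}, Ergodic Theory Dynam. Systems 19 (1999), 671--685.

\bibitem{MV} D. Marcondes and S. Vaienti, \emph{Metastability of random maps: a
resolvent approach}, arXiv:2602.12400.

\bibitem{Th} M. Thaler, \emph{Estimates of the invariant densities of
endomorphisms with indifferent fixed points}, Israel J. Math. 37 (1980),
303--314.

\end{thebibliography}
\end{document}
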